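\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Particle with a bistable nucleus: chaotic self-propulsion in both
directions and infinitely many drift velocities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Denisov's particle, a rigid shell with a harmonically driven nucleus,
in a medium with nonlinear friction. Its simulations showed one attractor per
driving amplitude and isolated turning points. We prove that, for strong
external and weak internal friction, both chaotic self-propulsion and turning
bifurcations are dense in the amplitude. For any quartic double-well
interaction we find an explicit threshold amplitude and an explicit interval of
velocities around zero. Take any compact range of amplitudes above the
threshold, measured in units of the threshold, and any open part of the velocity
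interval. At high driving frequency, a stable cycle with such a velocity exists
for an open dense set of amplitudes in the range. A chaotic attractor with such a
velocity exists for a set of positive measure in every subrange. For a residual
set of amplitudes infinitely many stable cycles coexist, and their velocities are
dense in the interval. At an arbitrary frequency the same holds in some
subranges. The main step is a construction of homoclinic tangencies that are
dense in the whole prescribed range.\\
{\bf PACS numbers}: 05.45.-a, 05.60.-k
\end{abstract}

Directed motion without a directed force is common in microbiology, and two
lines of research in nonlinear dynamics have grown from this observation. One
concerns ratchets, where a broken symmetry of the environment rectifies an
unbiased drive \cite{ratchet}. The other concerns self-propelled bodies, whose
motion is produced by an internal degree of freedom \cite{internal}.

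For deterministic ratchets with inertia, Mateos \cite{mateos} connected current
reversals with bifurcations from chaotic to periodic motion. Later numerical work
qualified this connection \cite{later} and found coexisting attractors with
different currents \cite{islands}. Denisov \cite{denisov} placed the asymmetry
inside the particle. His simulations showed periodic and chaotic self-propulsion,
a single global attractor at each amplitude studied, and turning at particular
tangent bifurcations. Rigorous work on related locomotors deals with regular
gaits and the uniqueness of their mean velocity \cite{gidoni}. Whole intervals of
mean velocities have been obtained for the driven pendulum from rotational
horseshoes \cite{capinski}, but a horseshoe does not attract. We know of no proof
of attracting chaotic self-propulsion in the model of \cite{denisov}.

Attractors can be obtained from homoclinic tangencies. Near a tangency there are
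parameter windows with infinitely many stable cycles \cite{newhouse,PT}, and there
are strange attractors \cite{MV}. Applied to forced oscillators near a separatrix
\cite{GH,tangles}, this theory gives windows whose lengths are not controlled.
Duarte \cite{duarte} proved that tangencies are dense among all large parameters
of the standard map, which, however, preserves area and has no attractors.

The present paper rests on two ideas. First, an excursion of the nucleus into one
well of a bistable potential moves the shell one step, and the two wells always
give steps of opposite signs. The drift velocity is thus set by the sequence of
wells visited. Second, at high frequency the past and the future of an orbit can
be adjusted in turn, on interleaved scales, so as to produce a tangency near any
given amplitude. Together they yield attractors with almost any prescribed
velocity, in a prescribed range of amplitudes. Below we state the result, reduce
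the motion to a recurrence for the phases of the excursions, and construct saddle
cycles, tangencies and attractors, in this order. We close with the limits of the
result and its possible biological meaning.

\bigskip

Let us consider a shell with coordinate $X$ and a nucleus with coordinate $x$. In
the absence of an external potential the equations of \cite{denisov} are
\begin{equation}\label{model}
\begin{aligned}
\ddot x&=-K_1(\dot x-\dot X)-U'(x-X)+a\cos\omega t,\\
\ddot X&=-K_2(\dot X)+\mu U'(x-X),
\end{aligned}
\end{equation}
where $\mu>0$ is the mass ratio. The drift velocity is $J=\lim_{t\to\infty}X(t)/t$.
The interaction is any quartic with two wells. With the origin at the top of the
barrier,
\begin{equation}
U(y)=-\tfrac12\lambda^2y^2+u_3y^3+u_4y^4,\qquad \lambda,u_4>0 .
\end{equation}
The potential $z^2+z^4-2.5z^3$ of \cite{denisov} has this form after a shift, with
$\lambda^2\approx1.585$. Friction is cubic, as in \cite{denisov}. We take it weak
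inside the shell and strong outside:
\begin{equation}\label{scaling}
K_1(\nu)=\eps k_1(\nu),\quad K_2(\nu)=k_2(\nu/\eps),\quad
k_i(\nu)=s_i\nu+q_i\nu^3,\quad a=\eps b .
\end{equation}
Here $\eps$ is small, $s_1,s_2,q_2>0$, $q_1\ge0$, and we assume
\begin{equation}\label{diss}
s_1s_2>\mu\lambda^2 .
\end{equation}

The equation $\ddot y=-U'(y)$ has two separatrix loops, labelled by $\sigma=\pm$:
\begin{equation}
y_\sigma(t)=\frac{\sigma\lambda^2/D}{\cosh\lambda t+\cos\phi_\sigma},\qquad
\cos\phi_\sigma=\frac{\sigma u_3}{D},\qquad D=\sqrt{u_3^2+2u_4\lambda^2},
\end{equation}
with $0<\phi_\sigma<\pi$. Put $L=\omega/\lambda$ and $g(f)=k_2^{-1}(\mu f)$, and
define the following integrals over $t\in\mathbb R$:
\begin{align}
A_\sigma&=\sigma\omega\int y_\sigma\cos\omega t\,dt
 =\frac{2\pi L\lambda^2\sinh L\phi_\sigma}{D\sin\phi_\sigma\,\sinh\pi L}>0,\\
B_\sigma&=\int\big[\dot y_\sigma k_1(\dot y_\sigma)
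 +U'(y_\sigma)\,g(U'(y_\sigma))\big]dt>0,\\
\Delta_\sigma&=\int g(U'(y_\sigma))\,dt .
\end{align}
They measure the energy input, the energy loss and the step of the shell for one
loop. The threshold amplitude is $b_c=\max_\sigma B_\sigma/A_\sigma$.

We work with the stroboscopic map of period $2\pi/\omega$ in the space
$(x-X,\dot x-\dot X,\dot X)$. A \emph{stable cycle} is a hyperbolic attracting
periodic orbit of this map. A \emph{chaotic attractor} is an ergodic
Sinai--Ruelle--Bowen (SRB) measure with a positive Lyapunov exponent and a basin of
positive volume. All initial conditions in such a basin have the same $J$.

\medskip\noindent
{\bf Theorem.} {\it One has $\Delta_+<0<\Delta_-$. Fix $0<\zeta<1$ and define the
velocity interval
\begin{equation}\label{interval}
\mathcal J=\Big(\frac{\zeta\eps\lambda\,\Delta_+}{\ln(1/\eps)},\
\frac{\zeta\eps\lambda\,\Delta_-}{\ln(1/\eps)}\Big).
\end{equation}

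{\rm(A)} For any $1<\kappa_1<\kappa_2$ there is $\omega_0$ such that, for every
$\omega\ge\omega_0$ and all sufficiently small $\eps$, the whole interval
$\mathcal B=(\kappa_1b_c,\kappa_2b_c)$ has properties {\rm(i)--(iii)}.

{\rm(B)} For any $\omega>0$, any $\kappa>1$ and all sufficiently small $\eps$, some
open interval $\mathcal B\subset(b_c,\kappa b_c)$ has properties {\rm(i)--(iii)}.

\smallskip
{\rm(i)} For every nonempty open interval $I\subset\mathcal J$, the amplitudes with
a stable cycle of velocity $J\in I$ form an open dense subset of $\mathcal B$. The
tangent bifurcations at which such cycles are born are dense in $\mathcal B$.

{\rm(ii)} For every such $I$, every subinterval of $\mathcal B$ contains a set of
amplitudes of positive Lebesgue measure with a chaotic attractor of velocity
$J\in I$.

{\rm(iii)} For a residual set of $b\in\mathcal B$ infinitely many stable cycles
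coexist, and their velocities are dense in $\mathcal J$.}

\medskip
Part (B) includes the potential, the mass ratio $\mu=2$ and the frequency
$\omega=1$ used in \cite{denisov}.

The proof uses three known results on smooth one-parameter families of surface
maps. A saddle is \emph{dissipative} if the product of its multipliers is less than
one in modulus. It has a \emph{generic tangency} if the distance between an arc of
its stable manifold $W^s$ and an arc of its unstable manifold $W^u$ has a
nondegenerate extremum, which crosses zero with nonzero speed as the parameter
varies.

(F1) Arbitrarily near a generic tangency of a dissipative saddle there are
parameter intervals in which generic tangencies of that saddle are dense
\cite{newhouse,PT}. We need this only for part (B).

(F2) Near a generic tangency of a dissipative saddle $Q$, consider the return map
made of $N$ turns near $Q$ and a fixed number of further iterates. There are
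domains and parameter intervals, shrinking to the tangency as $N\to\infty$, on which
this map has, in rescaled coordinates and parameter, the form
\begin{equation}\label{quad}
(z_1,z_2)\mapsto(z_1^2+M,\,0)+\Phi_N(z_1,z_2,M),
\end{equation}
with $\Phi_N\to0$ in $C^2$ on bounded sets. No non-resonance condition is required
\cite{rescale}.

(F3) If $\Phi_N$ is small enough in $C^2$, then for a set of $M$ of positive measure
near $-2$ the map (\ref{quad}) has an ergodic, hyperbolic SRB measure whose basin
has positive area \cite{berger}.

\bigskip

Let us first find the direction of the steps. On the outgoing half of the loop
$y_+$, each speed $0<p<p_{\max}$ is attained at two points $0<y_1<y_2$ with
$U(y_1)=U(y_2)=-p^2/2$. Put $f_1=-U'(y_1)>0$ and $f_2=U'(y_2)>0$. Since $g$ is odd
and $dt=|dp|/|U'|$,
\begin{equation}\label{step}
\Delta_+=2\int_0^{p_{\max}}\Big[\frac{g(f_2)}{f_2}-\frac{g(f_1)}{f_1}\Big]dp .
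\end{equation}
The function $g(f)/f$ strictly decreases for $f>0$, because $q_2>0$. It is therefore
enough to show that $f_2>f_1$.

The cubic $U'$ has zero integral over $[y_1,y_2]$. The trapezoid rule with its exact
remainder gives
\[
f_2-f_1=\tfrac16(y_2-y_1)^2U'''(\bar y)=4u_4(y_2-y_1)^2(\bar y-y_c),
\]
where $\bar y=(y_1+y_2)/2$ and $y_c$ is the mean of the three critical points of
$U$. At the bottom of the right well $\bar y>y_c$. Suppose that $\bar y=y_c$ for
some $p$. The identity $U(y_c+z)-U(y_c-z)=2zU'(y_c)$ then gives $U'(y_c)=0$. Hence
$y_c$ is the middle critical point, which is $0$, contrary to $\bar y>0$. By
continuity $\bar y>y_c$ for all $p$, and so $\Delta_+<0$. The reflection $y\to-y$
gives $\Delta_->0$. Thus the shell always steps away from the steeper wall of the
well.

\bigskip

Let us now reduce the equations. From here on $b$ lies in a compact subinterval of
$(b_c,\infty)$, and $\eps\to0$ at fixed $\omega$. With $y=x-X$, $p=\dot y$ and
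$\dot X=\eps v$, system (\ref{model}) becomes
\[
\dot y=p,\qquad \dot p=-U'(y)+\eps[\,b\cos\omega t-k_1(p)-\dot v\,],\qquad
\eps\dot v=\mu U'(y)-k_2(v).
\]
The variable $v$ is fast, and $k_2'\ge s_2>0$. By Fenichel's theorem
\cite{fenichel}, over a compact domain containing both loops there is an attracting,
locally invariant manifold $v=g(U'(y))+O(\eps)$. It is periodic in $t$ and has any
prescribed finite number of derivatives in $(y,p,t,b,\eps)$. On it
\begin{equation}\label{reduced}
\begin{aligned}
\dot y&=p,\qquad \dot X=\eps g(U'(y))+O(\eps^2),\\
\dot p&=-U'(y)+\eps\big[\,b\cos\omega t-k_1(p)-g'(U'(y))U''(y)p\,\big]+O(\eps^2).
\end{aligned}
\end{equation}
A neighbourhood of the manifold is smoothly foliated by stable fibres. Hence stable
cycles and chaotic attractors of the planar system $(y,p)$ are stable cycles and
chaotic attractors of (\ref{model}), with the same $J$. The divergence of the planar
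field is
\begin{equation}\label{div}
-\eps\big[s_1-\mu\lambda^2/s_2+O(|y|+|p|+\eps)\big].
\end{equation}
The top of the barrier continues to a saddle cycle $P$ of size $O(\eps)$. It is
dissipative by (\ref{diss}) and (\ref{div}).

Motion near the loops is described by a separatrix map \cite{separatrix}. We derive
it with the $C^2$ error bounds that we need. For $\eps=0$ use Moser's coordinates
$(\xi,\eta)$ near the saddle \cite{moser}. In them $\dot\xi=\Lambda(\xi\eta)\xi$ and
$\dot\eta=-\Lambda(\xi\eta)\eta$ with $\Lambda(0)=\lambda$. The energy is a function
of $\xi\eta$, equal to $-\lambda\xi\eta$ to first order. For $\eps>0$ a
time-periodic change of coordinates, $O(\eps)$-close to the identity, straightens the
local manifolds of $P$. It gives
\begin{equation}\label{local}
\dot\xi=\xi\,[\Lambda(\xi\eta)+\eps F_1],\qquad
\dot\eta=-\eta\,[\Lambda(\xi\eta)+\eps F_2],
\end{equation}
with $F_1,F_2$ smooth. Put $E=\lambda\xi\eta/\eps$. This is the scaled energy deficit
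below the barrier.

A \emph{loop} of sign $\sigma$ starts on the section $\xi=\sigma\delta$ and ends on
the section $\eta=\sigma\delta$, where $\delta$ is small and fixed. Its phase $\theta$
is $\omega$ times its starting time plus a constant. We choose the constant so that,
on the unperturbed separatrix, $\theta$ is the phase of the drive at the turning
point, shifted by $\pi$ if $\sigma=-$. A loop takes a bounded time, depends smoothly
on $\eps$, and preserves $\xi\eta$ when $\eps=0$. The first-order change of energy is
the Melnikov integral \cite{GH}, which for (\ref{reduced}) equals
$\eps(bA_\sigma\sin\theta-B_\sigma)$ after integration by parts. So, for bounded $E$,
a loop changes $E$ by $B_\sigma-bA_\sigma\sin\theta+O(\eps)$ and lasts a constant time
up to $O(\eps)$. Both estimates hold in $C^2$.

A loop is followed by a \emph{flight} past the saddle. If $|E|$ lies in a compact
subset of $(0,\infty)$, then by (\ref{local})
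\[
\tfrac{d}{dt}\ln|\xi|=\lambda+O(\eps),\qquad \tfrac{d}{dt}\ln|E|=O(\eps).
\]
The derivatives of the right-hand sides in $(\ln|\xi|,\ln|E|,t,b)$ are also $O(\eps)$,
because those of $\xi$ and $\eta$ are bounded. A flight lasts a time
$O(\ln(1/\eps))$. Gronwall's inequality, applied to these equations and to their first
two variations, shows that $E$ is conserved and that the duration is
$\lambda^{-1}\ln(\lambda\delta^2/\eps|E|)$, with errors $O(\eps\ln(1/\eps))$ in $C^2$.
The map from the start of one loop to the start of the next is therefore
\begin{equation}\label{sep}
\begin{aligned}
E'&=E+B_\sigma-bA_\sigma\sin\theta+o(1),\qquad \sigma'=\sigma\,{\rm sign}\,E',\\
\theta'+2\pi k&=\theta+c_{\sigma\sigma'}-L\ln(\eps|E'|)+o(1).
\end{aligned}
\end{equation}
Here $\theta,\theta'\in[-\pi,\pi]$, $k$ is an integer, and the constants
$c_{\sigma\sigma'}$ do not depend on $b$.

We label a flight by its \emph{level}
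$h=\sigma\sigma'\eps^{-1}\exp[(c_{\sigma\sigma'}-2\pi k)/L]$. For each pair
$\sigma,\sigma'$ the levels form a geometric progression with ratio $\exp(2\pi/L)$,
independent of $b$. For a given level, the implicit function theorem solves
(\ref{sep}) for $E$ and $E'$ in terms of the two phases. In particular,
$E'=h\exp[(\theta-\theta')/L]+o(1)$.

Let $h_j$ be the level between loops $j$ and $j+1$. The starting value of $E$ on loop
$j$ can be computed from $(\theta_j,\theta_{j+1})$ and also from
$(\theta_{j-1},\theta_j)$. Call the difference of these two values $R_j$. Orbits are
exactly the solutions of
\begin{equation}\label{rec}
R_j\equiv bA_{\sigma_j}\sin\theta_j-B_{\sigma_j}
+h_je^{(\theta_j-\theta_{j+1})/L}-h_{j-1}e^{(\theta_{j-1}-\theta_j)/L}+o(1)=0 .
\end{equation}
If there is a first loop, starting with $E=\alpha$, the term with $h_{j-1}$ in its
equation is replaced by $\alpha$. If there is a last loop, ending with $E=\beta$, the
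term with $h_j$ in its equation is replaced by $\beta$. The orbit lies in $W^u(P)$
when $\alpha=0$, and in $W^s(P)$ when $\beta=0$. The $o(1)$ terms are small in $C^2$
with respect to the phases, $\beta$ and $b$, uniformly for $|h_j|$ in a compact subset
of $(0,\infty)$. Each of them comes from a single loop and flight, so its size does not
depend on the length of the orbit.

\bigskip

Let us next construct saddle cycles with prescribed velocities. We use the
contraction argument familiar from the anti-integrable limit \cite{aubry}. Fix a small
$h_*$, and for each pair $\sigma,\sigma'$ choose a level with
$h_*\exp(-2\pi/L)\le|h|\le h_*$. Since $b>b_c$, equations (\ref{rec}) can be written as
\[
\theta_j=\arcsin\big[B_{\sigma_j}/(bA_{\sigma_j})+O(h_*)\big].
\]
For small $h_*$, and then small $\eps$, the right-hand side is a contraction in the
supremum norm on sequences in $[-\pi/2,\pi/2]$, with constant below $1/2$. So every
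sequence of signs is realized by a unique such orbit. The sequence may be two-sided, or
one-sided with $\alpha=0$ or $\beta=0$.

The contraction has three further consequences. If two sign sequences agree within
distance $N$ of a site, the phases at that site differ by $O(2^{-N})$. The linearized
equations have no nonzero bounded solution. If instead one phase is prescribed, the
linearized equations on either half-line have an exponentially decaying solution.

It follows that a periodic sign sequence gives a hyperbolic saddle cycle $Q$. Its
forward half, with $\alpha=0$, gives an orbit in $W^u(P)\cap W^s(Q)$. Its backward half,
with $\beta=0$, gives an orbit in $W^u(Q)\cap W^s(P)$. Both intersections are
transverse, since a common tangent vector would give a bounded solution of the
linearized equations.

Each loop with its flight lasts $\lambda^{-1}\ln(1/\eps)+O(1)$. During this time
$\int(|y|+|p|)\,dt=O(1)$, because $\xi$ and $\eta$ vary exponentially. By (\ref{diss})
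and (\ref{div}), every such $Q$ is dissipative.

The shell moves by $\eps(\Delta_\sigma+o(1))$ during a loop with its flight. Indeed,
outside a $\delta'$-neighbourhood of the saddle the orbit converges to $y_\sigma$.
Inside it, $\int|\dot X|\,dt\le\eps(C\delta'+o(1))$ by (\ref{reduced}), and $\delta'$ is
arbitrary. The cycles $Q_\pm$ with constant signs thus have velocities
\begin{equation}\label{Jpm}
J(Q_\pm)=\frac{\eps\lambda\,(\Delta_\pm+o(1))}{\ln(1/\eps)} .
\end{equation}
Let $T_\pm$ be their periods, and consider the cycle with $n_+$ consecutive signs $+$
followed by $n_-$ signs $-$. By the $O(2^{-N})$ estimate, its period and displacement
differ from $\sum_\pm n_\pm T_\pm$ and $\sum_\pm n_\pm T_\pm J(Q_\pm)$ by amounts bounded
independently of $n_\pm$. The velocities of these cycles are therefore dense between
$J(Q_+)$ and $J(Q_-)$. We conclude that, for small $\eps$ and every $b$ in our range,
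{\it the dissipative saddles transversally connected with $P$ in both directions have
velocities dense in $\mathcal J$.}

\bigskip

Let us turn to the main step. We show that, under the assumptions of part (A),
{\it generic tangencies of $P$ are dense in $[\kappa_1b_c,\kappa_2b_c]$.} The
construction is in the spirit of the recurrence criterion of Moreira and Yoccoz for
intersections of Cantor sets \cite{MY}, but it uses none of their results.

We use only loops of a sign $\sigma$ for which $B_\sigma/A_\sigma=b_c$, so all levels
are positive. Fix $b_0$ in the range and put $\tau=b_c/b_0$ and $r=b/b_0$, with
$|r-1|\le1/L$. Divide (\ref{rec}), the levels and $\alpha,\beta$ by $b_0A_\sigma$. Then
\begin{equation}\label{norm}
R_j=r\sin\theta_j-\tau+h_je^{(\theta_j-\theta_{j+1})/L}
-h_{j-1}e^{(\theta_{j-1}-\theta_j)/L}+o(1).
\end{equation}
The number $\tau$ lies in a compact subset of $(0,1)$, and every number $h$ in the ranges
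used below is within $O(h/L)$ of a level. In this step all constants, including those
in $O(\cdot)$ and $\asymp$, depend only on $\kappa_1,\kappa_2$. We take $L$ large, and
then $\eps$ so small that the $o(1)$ terms are below $L^{-3}$ in $C^2$.

Fix a small $\ell>0$. A \emph{chain} consists of loops $j=-m,\dots,n$, with $m,n\ge1$,
and levels satisfying
\[
\tfrac12L^{-1/2}\le h_0\le2L^{-1/2},\qquad |h_{-1}-(1-\tau)|\le2L^{-1/2},
\]
with all other levels in $[L^{-1/2},\ell/2]$. Its boundary values $\alpha,\beta$ range
over $[0,\ell]$.

Regard $\theta_0\in[\pi/4,3\pi/4]$ as a parameter. The equations with $j\ne0$ say that
$\sin\theta_j$ is close to $\tau$, except that $\sin\theta_{-1}$ is close to $2\tau-1$.
The deviations are $O(\ell+L^{-1/2})$. For small $\ell$ these values stay away from
$\pm1$. A contraction with constant $O(1/L)$ then gives unique solutions
$\theta_j\in(-\pi/2,\pi/2)$, $j\ne0$, with $\cos\theta_j\asymp1$. Their first and second
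derivatives are bounded independently of $m$ and $n$.

Substitute these solutions in $R_0$ and call the result $G$. The derivatives of $R_0$
involving $\theta_{\pm1}$ are $O(1/L)$, so
\begin{equation}\label{G}
G=r\sin\theta_0-\tau+h_0-h_{-1}+O(1/L)
\end{equation}
in $C^2$ with respect to $(\theta_0,r)$. Hence $G$ has a unique, nondegenerate maximum in
$\theta_0$, near $\pi/2$. Its value $\Gamma(\alpha,\beta)$ satisfies
$\partial_r\Gamma\ge1/2$.

For $\alpha=\beta=0$, the left half of the chain describes an arc of $W^u(P)$ on the
starting section of loop $0$, and the right half describes an arc of $W^s(P)$. Both are
graphs over $\theta_0$, and $G$ is their difference. Thus
\begin{equation}\label{crit}
\Gamma(0,0)=0\quad\Longrightarrow\quad P\text{ has a generic tangency.}
\end{equation}

Put $r=1$ for now. Let $S_\alpha$ and $S_\beta$ be the values of $|\partial_\alpha G|$ and
$|\partial_\beta G|$ at $\theta_0=\pi/2$, $\alpha=\beta=0$.

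\medskip\noindent
{\bf Lemma.} {\it There is a constant $C_0\ge1$, the same for all chains, with the
following properties.

{\rm(a)} For all $\theta_0,\alpha,\beta$, the quantities $|\partial_\alpha G|$ and
$|\partial_\beta G|$ are within a factor $C_0$ of $S_\alpha$ and $S_\beta$. For $m=n=1$
one has $S_\alpha\asymp L^{-1}$ and $S_\beta\asymp L^{-3/2}$.

{\rm(b)} Appending a level $h$ and one more loop on the right leaves $S_\alpha$
unchanged. It multiplies $S_\beta$ by a factor between $h/(C_0L)$ and $C_0h/L$.

{\rm(c)} For every boundary value $\beta'$ of the extended chain,
\[
\Gamma^{\rm new}(\alpha,\beta')=\Gamma^{\rm old}(\alpha,h)+O(S_\beta^{\rm old}/L).
\]
Statements {\rm(b)} and {\rm(c)} also hold on the left, with $\alpha$ and $\beta$
exchanged.}

\medskip\noindent
{\it Proof.} At fixed $\theta_0$ the two halves of a chain are independent, and it is
enough to treat the right one. Put $d_j=\partial R_j/\partial\theta_j$ and
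$d_j^\pm=-\partial R_j/\partial\theta_{j\pm1}$, except that
$d_n^+=\partial R_n/\partial\beta$. By (\ref{norm}), $d_j\asymp1$ and
$d_j^-\asymp h_{j-1}/L$ for $j\ge1$. Also $d_j^+\asymp h_j/L$ for $0\le j<n$, and
$d_n^+\asymp1$. All these quantities have bounded logarithmic derivatives. Elimination in
the tridiagonal system for $\partial_\beta\theta_j$ gives
\begin{equation}\label{prod}
\partial_\beta G=d_0^+w_1\cdots w_n,\qquad
w_j=\frac{d_j^+}{d_j-d_j^-w_{j-1}},\qquad w_0=0 .
\end{equation}
So $w_j\asymp h_j/L$ for $1\le j<n$, and $w_n\asymp1$.

Let a dot denote, in this proof only, differentiation along a path in
$(\theta_0,\beta)$, and write $\theta_{n+1}$ for $\beta$. Summing the linearized equations
and using diagonal dominance, we get
$\sum_j|\dot\theta_j|\le C(|\dot\theta_0|+|\dot\beta|)$. Formula (\ref{prod}) gives
\[
\Big|\frac{\dot w_j}{w_j}\Big|\le
C\big(|\dot\theta_{j-1}|+|\dot\theta_j|+|\dot\theta_{j+1}|\big)
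+\frac12\Big|\frac{\dot w_{j-1}}{w_{j-1}}\Big| ,
\]
where the last term is absent for $j=1$. Summation over $j$ shows that
$\ln\partial_\beta G$ is Lipschitz in $(\theta_0,\beta)$, with a constant independent of
$n$. This proves the first claim of (a). The second follows from (\ref{prod}) and its
left analogue, since $h_0\asymp L^{-1/2}$ and $h_{-1}\asymp1$.

A solution of the extended chain, restricted to the old loops, solves the old chain with
a boundary value $\tilde\beta=h+O(h/L)\in[0,\ell]$. So
$G^{\rm new}(\theta_0,\beta')=G^{\rm old}(\theta_0,\tilde\beta)$, and (c) follows from (a)
on taking maxima. The products (\ref{prod}) for these two functions differ only in that the
old last factor, of order $1$, is replaced by $w_nw_{n+1}\asymp h/L$. With (a) this proves
(b), after $C_0$ is enlarged. \hfill$\square$

\medskip
By (a), $\Gamma$ is strictly monotone in $\alpha$ and in $\beta$, with slopes comparable to
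$S_\alpha$ and $S_\beta$. Put
\[
\ell_3=\ell/4,\qquad \ell_2=\ell_3/(4C_0^2),\qquad \ell_1=\ell_2/(4C_0^2).
\]
Call a chain with boundary values \emph{tuned} if $\Gamma(\alpha,\beta)=0$,
$|\alpha-\ell_2|\le L^{-1/3}$, and
\begin{equation}\label{rule}
\beta=\ell_3\ \text{ if }\ S_\beta/S_\alpha\le L^{-1/2},\qquad
\beta=\ell_1\ \text{ otherwise.}
\end{equation}
We construct tuned chains of every length $m=n$, with $S_\beta/S_\alpha\asymp L^{-1/2}$
throughout.

To start, take $m=n=1$ and $\alpha=\beta=\ell_2$, and choose a level
$h_{-1}=1-\tau+L^{-1/2}+O(1/L)$. If the $o(1)$ terms are omitted, $\Gamma$ is defined for
real $h_0$, and $\partial\Gamma/\partial h_0=1+O(1/L)$. By (\ref{G}) it vanishes at some
$h_0=L^{-1/2}+O(1/L)$. The nearest level is within $O(L^{-3/2})$ of this value. With that
level the true $\Gamma$ is $O(L^{-3/2})$, and it remains so when $\beta$ is reset by
(\ref{rule}). Since $S_\alpha\asymp1/L$, a shift of $\alpha$ by $O(L^{-1/2})$ makes
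$\Gamma=0$. This chain is tuned, and $S_\beta/S_\alpha\asymp L^{-1/2}$.

Given a tuned chain, we make two moves. In the estimates $S_\alpha$ and $S_\beta$ denote
the values before the first move.

First, append on the left the level nearest to $\alpha$, and take $\ell_2$ as the new left
boundary value. By the Lemma, $\Gamma$ changes by $O(S_\alpha/L)$. We restore $\Gamma=0$ by
shifting $\beta$ by
\[
O\big(S_\alpha/(LS_\beta)\big)=O(L^{-1/2}).
\]

Second, append on the right the level nearest to the shifted $\beta$, and choose the new
right boundary value by (\ref{rule}) for the new chain. Now $\Gamma$ changes by
$O(S_\beta/L)$. The sensitivity to $\alpha$ has become of order $S_\alpha/L$. So we restore
$\Gamma=0$ by shifting $\alpha$ by
\[
O(S_\beta/S_\alpha)=O(L^{-1/2}).
\]

For large $L$ both shifts are below $L^{-1/3}$, and the new chain is tuned. The appended
levels are within $O(L^{-1/3})$ of $\ell_2$ on the left, and of $\ell_3$ or $\ell_1$ on the
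right. By (b) and (\ref{rule}), the ratio $S_\beta/S_\alpha$ is multiplied by a factor in
$[2,8C_0^4]$ if it was at most $L^{-1/2}$. Otherwise it is divided by such a factor. It
therefore stays within a fixed multiple of $L^{-1/2}$. All the constants are then the same
at every stage, and the induction continues indefinitely.

By (b), $S_\alpha$ and $S_\beta$ tend to zero along this sequence of chains. Setting both
boundary values to zero gives
\[
|\Gamma(0,0)|\le C_0\ell\,(S_\alpha+S_\beta)\to0 .
\]
Since $\partial_r\Gamma\ge1/2$, a change of $r$ that tends to zero makes $\Gamma(0,0)=0$. By
(\ref{crit}), generic tangencies of $P$ accumulate at $b_0$. The choices of $L$ and $\eps$ did
not depend on $b_0$, so the density is proved.

\bigskip

Let us now consider an arbitrary frequency, as in part (B). Here one tangency is enough. Take
two loops $j=0,1$ of the same sign $\sigma$ as above, with $\alpha=\beta=0$, and divide
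(\ref{rec}) by $B_\sigma$. Let $h>0$ be the single level, and substitute $b=b_c(1+h\rho)$ and
$\theta_j=\pi/2-\sqrt h\,x_j$. On bounded sets, in $C^2$,
\begin{align*}
R_0/h&=\rho+1-x_0^2/2+O(\sqrt h)+o(1),\\
R_1/h&=\rho-1-x_1^2/2+O(\sqrt h)+o(1).
\end{align*}
For $\rho$ near $1$ the first equation has a simple root $x_0$ near $2$. With this root
substituted, $R_1$ is the difference between arcs of $W^s(P)$ and $W^u(P)$. It has a
nondegenerate maximum in $x_1$, which crosses zero with nonzero speed at some $\rho$ near $1$.

Fix a small $\bar h$. For every $\eps$ there is a level in $[\bar h\exp(-2\pi/L),\bar h]$. So for
all small $\eps$ the saddle $P$ has a generic tangency inside a compact subinterval of
$(b_c,\kappa b_c)$ that does not depend on $\eps$. By (F1), there is an interval $\mathcal B$
next to it in which generic tangencies of $P$ are dense.

\bigskip

It remains to produce the attractors, and this step is the same in both cases. The passage from
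dense tangencies to stable cycles and SRB measures follows the route used for the H\'enon family
in \cite{KLS}. That attractors born at a tangency can inherit the time averages of a saddle is
also a known idea, see for example \cite{BB}.

Take open intervals $I\subset\mathcal J$ and $\mathcal B'\subset\mathcal B$. Choose an amplitude
in $\mathcal B'$ at which $P$ has a generic tangency. Choose one of the dissipative saddles $Q$
constructed above with $J(Q)\in I$. This inclusion persists for nearby $b$.

The saddle $Q$ is transversally connected with $P$ in both directions. By the inclination lemma
with a parameter \cite{PT,para}, arcs of $W^u(Q)$ and $W^s(Q)$ approximate the two tangent arcs in
$C^2$, jointly with $b$. A nondegenerate extremum crossing zero with nonzero speed survives such an
approximation. So $Q$ has a generic tangency at some $b_1\in\mathcal B'$ with $J(Q)\in I$.

Apply (F2) at $b_1$. The map $z\mapsto z^2+M$ has a nondegenerate tangent bifurcation at $M=1/4$,
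where a stable fixed point is born. For large $N$ both persist in (\ref{quad}). By (F3), the map
(\ref{quad}) also has a chaotic attractor for a set of parameters of positive measure. All the
corresponding amplitudes lie in $\mathcal B'$.

Fix any neighbourhood of the cycle $Q$. Orbits on these attractors spend in it all but a bounded
number of iterates of each return, while the return time tends to infinity with $N$. The
displacement of the shell during one driving period is a continuous function of the state and of
$b$. The velocities of the attractors therefore tend to $J(Q)$ at $b_1$, and they lie in $I$ for
large $N$. This proves (ii) and the density statements in (i).

A stable cycle persists under a small change of $b$ and its velocity varies continuously, which
gives the openness in (i). Finally, intersect the open dense sets of (i) over all intervals
$I\subset\mathcal J$ with rational endpoints. The intersection is residual and satisfies (iii). The
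Theorem is proved.

\bigskip

Note that (i) and (ii) can be combined, since any finite intersection of the sets in (i) contains an
interval inside every subrange. For example, every subrange contains a set of amplitudes of positive
measure at which a chaotic attractor carries the particle to the right while a stable cycle carries it
to the left. Note also that the speeds in (\ref{interval}) are smaller than the instantaneous speed of
the shell, which is of order $\eps$, only by a logarithm.

In summary, we have proved chaotic self-propulsion in both directions for the shell--nucleus particle,
and have found an explicit interval in which the velocities of its attractors are dense. The relation
between turning and tangent bifurcations observed in \cite{denisov} takes an extreme form in our regime.
Bifurcations that create a stable gait of either direction, with any approximately prescribed velocity
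in this interval, are dense in the amplitude. For a residual set of amplitudes the single attractor is
replaced by infinitely many. At high frequency this happens throughout a prescribed range above the
threshold, and not only in small windows.

The assumptions and limits should be kept in mind. The friction regime (\ref{scaling}) differs from the
one simulated in \cite{denisov}, so our result neither confirms nor contradicts those particular
computations. We have not treated an external periodic potential. The bounds on $\omega$ and $\eps$ are
not explicit, and $b_c$ grows exponentially with $\omega$. A residual set need not have positive measure.
We also give no lower bounds for the basins, which may be very small, so an average over a broad ensemble
may be dominated by other attractors.

The mechanism requires only an internal element with two conformations and a medium whose friction grows
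faster than linearly. The potential need not be asymmetric as a whole, because each of its wells is. By
(\ref{step}), the conformation visited fixes the direction of a step, and the proportion of visits to the
two conformations fixes the mean velocity. This suggests one way in which a cell without appendages could
reverse its motion without changing its shape. Thermal noise would destroy the smallest of the attractors,
and it remains open how much of the velocity spectrum survives as long-lived states.

\end{document}
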